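# Nonparametric Identification and Efficient Calibration of Epidemic Models from a Single Case Curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calibrating an imperfect epidemic simulator estimates the parameter that best imitates the case counts. That parameter need not give the reproduction number of the epidemic that produced them. This paper shows that the counts determine the reproduction number itself. The setting is the discrete-time Kermack–McKendrick model with arbitrary generation intervals, arbitrary reporting delays, unknown reporting fractions and an unknown number of population types. The aggregate expected case curve always identifies the basic reproduction number. It also identifies the whole model, apart from merging, relabelling and shifting types. The proof extends the curve to an entire function and applies value distribution theory. In a homogeneous population of size $N$, an $L_2$ projection estimator converges at rate $N^{-1/2}$ when one of the generation interval and the delay is nonparametric and the other is parametric. A one-step correction is semiparametric efficient. When both are nonparametric, the rate $N^{-1/2}$ is unattainable. Under a spectral condition, the projection estimator keeps its rate for a single stochastic outbreak started by one case.

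**Keywords:** Basic reproduction number, Generation interval, Identifiability, Nevanlinna theory, Semiparametric efficiency, Under-reporting.

## 1 Introduction

Decisions about an outbreak depend on the basic reproduction number $R_0$, the time between infections, and the share of infections that are detected. Often the only data are daily reported counts. The usual approach fits a compartmental simulator, such as the SEIR model, and reads these quantities from its parameters.

Such simulators are imperfect. Sung and Hung [1], extending Tuo and Wu [2] to count data, estimate efficiently the parameter whose output is closest in $L_2$ to the true mean curve. That target is defined by the simulator. If the simulator has the wrong generation interval or ignores under-reporting, the fitted reproduction number need not be the true one. The underlying question is whether the counts determine the true one at all.

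Exponential growth alone does not determine $R_0$, because the conversion from a growth rate requires the generation interval [3]. Current renewal-equation methods, which allow transmission to vary in time, therefore take the generation interval and the reporting delay from other studies [4, 5]. Identifiability from an under-reported curve has been analysed within the SIR family [6, 7], and consistency has been proved for parametric compartmental models [8]. When infections themselves are observed, the infectivity kernel can be estimated by likelihood methods [9] or recovered from a Volterra equation [10]; see also the inverse problem in [11]. We know of no earlier identification result that leaves the generation interval, the delay and the reporting fraction all unrestricted, even for a homogeneous population.

This paper proves such a result and allows hidden heterogeneity as well. Provided transmission and reporting are constant in time, two epidemics with the same expected case curve have the same $R_0$. No genericity condition is needed. We then construct estimators of the true $R_0$ that attain the parametric rate and the semiparametric efficiency bound with a nonparametric generation interval.

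The source of the information is easiest to see without delays or types. If $\lambda$ is the initial daily growth factor, the fraction infected by day $t$ is $Z(\lambda^t)$ for an entire function $Z$, constructed as in Poincaré's theory of functional equations [12]. The susceptible fraction $1-Z$ is an exponential, so it has no complex zeros. With reporting fraction $\rho$, the observed function $\rho Z$ thus omits the value $\rho$. By Picard's theorem it omits no other value. The curve therefore determines $\rho$, then the attack rate, and then $R_0$. To handle delays and types, we extend Borel's theorem on sums of exponentials [13] to infinitely many rescaled terms.

Section 2 introduces the model and the estimators. Section 3 states their theoretical properties, Section 4 gives two examples, and Section 5 concludes. All proofs are in the Appendix.

## 2 Estimation for Renewal Models in Epidemiology

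### 2.1 A General Model Behind Imperfect Simulators

For a sequence $f$ on $\mathbb Z$, write $f[\zeta]=\sum_t f_t\zeta^t$. The symbol $*$ denotes convolution, and one-sided kernels are extended by zero.

Consider a closed population of size $N$ with types $p=1,\dots,m$. Let $z_t^p$ be the fraction of type $p$ infected up to day $t$. Put $s_t^p=1-z_t^p$ and $i_t=z_t-z_{t-1}$.

Transmission is described by nonnegative $m\times m$ matrices $A_k$, $k\ge1$. The entry $A_k^{pq}$ measures the force of infection exerted on type $p$ by type $q$, $k$ days after infection. We assume that $A[1]$ is finite and irreducible. It is similar to the next-generation matrix, so its spectral radius is $R_0$. We assume $R_0>1$.

Let $\lambda>1$ be the number for which $A[1/\lambda]$ has spectral radius one, and let $v$ be a positive eigenvector for this eigenvalue. The discrete-time Kermack–McKendrick model [14], for an outbreak growing from a negligible seed, is

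$$z_t^p=1-\exp\{-(A*z)^p_t\}\quad(t\in\mathbb Z),\qquad \lim_{t\to-\infty}\lambda^{-t}z_t=v. \tag{1}$$

The length of $v$ fixes the timing of the outbreak. Lemma 1 shows that (1) has exactly one nonnegative solution.

Let $d_j^p$, $j\ge0$, be the population share of type $p$ times the probability that an infection of that type is reported $j$ days later. We require only that each $d^p$ is nonnegative, summable and not identically zero. With $\theta=(A,d,v)$, the expected daily reports per person are

$$\mu_t(\theta)=\sum_{p=1}^m(d^p*i^p)_t. \tag{2}$$

When $m=1$, we have $R_0=\sum_kA_k$, and $A/R_0$ is the generation interval distribution. The reporting fraction is $\rho=\sum_jd_j$, and $d/\rho$ is the delay distribution.

Except in Theorem 5, the observed counts satisfy

$$\mathbb E\,y_t=N\mu_t(\theta),\qquad \operatorname{Var}(y_t)\le\phi N\mu_t(\theta). \tag{3}$$

This allows overdispersion and arbitrary dependence between days.

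### 2.2 Estimation by $L_2$ Projection

For $b\ge1$, put $|u|_b^2=\sum_tb^{2|t|}u_t^2$. Given a compact parameter set, the *projection estimator* is a measurable minimizer over that set,

$$\hat\theta=\arg\min_\theta\ |y/N-\mu(\theta)|_b. \tag{4}$$

For rates of convergence we take $m=1$. Let $P_b$ be the Banach space with norm
$$\|\theta\|_b=\sum_kb^k|A_k|+\sum_jb^j|d_j|+|v|.$$
Fix $\beta>1$ and $M>1$, and let $\Theta$ consist of the parameters with

$$A[\beta]\le M,\quad d[\beta]\le M,\quad R_0\ge1+1/M,\quad d_0\ge1/M,\quad 1/M\le v\le M.$$

This set is compact in $P_b$ for $1\le b<\beta$. The condition on $d_0$ fixes the origin from which delays are measured.

Call a kernel *parametric* if it is restricted to $\{g(\xi):\xi\in\Xi\}$. Here $\Xi$ is a compact Euclidean set, and $g$ is an injective $C^2$ map from a neighbourhood of $\Xi$ into $\ell^1(\beta^k)$, with injective derivative. One example is the set of all kernels with a given bound on the lag. Another is the geometric family.

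Let $\Theta_{\rm sp}\subset\Theta$ be a model in which one of $A,d$ is parametric and the other is unrestricted. We use $\xi$ as the coordinate of the parametric kernel.

### 2.3 A One-Step Correction

Let $\chi(\theta)$ be $R_0$, $\rho$, the mean generation interval or the mean delay. Let $H$ be the Hilbert space of coordinate increments for $\Theta_{\rm sp}$. Its squared norm is $\sum_k\beta^kh_k^2$ on the unrestricted kernel and is Euclidean on $(\xi,v)$.

Write $L_\theta$ for the derivative of $\mu$ and $r_\theta\in H$ for the gradient of $\chi$. Define $L_\theta^*$ by $\langle L_\theta^*\psi,h\rangle_H=\sum_t\psi_t(L_\theta h)_t$.

Assign each reported case to one of two halves by a fair coin, so that $y=y'+y''$. Compute $\hat\theta$ from $2y'$. For a constant $D$, let $\hat\psi$ minimize

$$\sum_t\mu_t(\hat\theta)\psi_t^2+\sqrt N\,\|L_{\hat\theta}^*\psi-r_{\hat\theta}\|_H^2 \tag{5}$$

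over sequences supported on $|t|\le D\log N$. Form
$$\chi(\hat\theta)+\sum_t\hat\psi_t\{2y''_t/N-\mu_t(\hat\theta)\}.$$
Exchange the halves and average the two values to obtain $\hat\chi$. Sample splitting and regularized estimation of an influence function are established devices [15, 16].

## 3 Theoretical Properties

The main result is the following.

**Theorem 1.** *Let $\theta$ and $\bar\theta$ be parameters as in Section 2.1, with $m$ and $\bar m$ types. Suppose that for some day $t_0$, $\mu_t(\theta)=\mu_t(\bar\theta)$ for all $t\le t_0$.*

*(a) The two models have the same $R_0$.*

*(b) Suppose that in neither model are the curves $z^p$ of two different types time shifts of each other. Then $m=\bar m$ and, after relabelling, there are integers $n_p$ with*
$$\bar z^p_t=z^p_{t-n_p},\qquad \bar d^p_j=d^p_{j+n_p},\qquad \bar A^{pq}_k=A^{pq}_{k-n_p+n_q}.$$

*(c) If $m=\bar m=1$ and $d_0,\bar d_0>0$, then $\theta=\bar\theta$.*

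The shifts in (b) are unavoidable, since a type that is infected one day later and reported one day faster produces the same reports. The day $t_0$ may precede the peak, so later interventions do not affect identification. In particular, a population with two distinguishable types can never reproduce the curve of a homogeneous one.

**Corollary 1.** *Let the parameter set be compact in the $\ell^1$ topology, with a bounded number of types, and let it contain $\theta$. Under (3), with $b=1$, $R_0(\hat\theta)\to R_0(\theta)$ in probability as $N\to\infty$.*

From now on $m=1$. The next theorem shows that the inverse map is Lipschitz, although it recovers an infinite-dimensional kernel.

**Theorem 2.** *(a) For every $b>1$ there is $C<\infty$ such that*
$$\|\theta-\bar\theta\|_1\le C\,|\mu(\theta)-\mu(\bar\theta)|_b\qquad\text{for all }\theta,\bar\theta\in\Theta_{\rm sp}.$$
*Under (3), for $b>1$ close enough to $1$,*
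$$\sup_{\theta\in\Theta_{\rm sp}}\mathbb E\|\hat\theta-\theta\|_1^2=O(\phi/N).$$

*(b) If both kernels are parametric, then for every $t_0$ there is a finite window ending at $t_0$ such that (a) holds with $|\cdot|_b$ computed on that window only.*

The next two theorems use the tail condition

$$s_\infty A[\beta]>1,\qquad\text{where } s_\infty=\lim_{t\to\infty}s_t. \tag{6}$$

It says that the kernels decay faster than the epidemic declines.

**Theorem 3.** *Let the $y_t$ be independent Poisson variables with means $N\mu_t(\theta)$, where $\theta\in\Theta_{\rm sp}$ satisfies (6). Then $L_\theta^*\psi=r_\theta$ has a solution with $\sum_t\mu_t\psi_t^2<\infty$. Let $\sigma^2$ be the smallest value of this sum over all solutions. If $b>1$ is close enough to $1$ and $D$ is large enough, then*
$$\sqrt N\{\hat\chi-\chi(\theta)\}\xrightarrow{d}\mathcal N(0,\sigma^2),\qquad \sum_t\mu_t(\hat\theta)\hat\psi_t^2\xrightarrow{P}\sigma^2 .$$
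*Suppose also that the constraints defining $\Theta$ are strict at $\theta$, that $\xi$ is interior to $\Xi$, and that the unrestricted kernel has positive entries. Then $\hat\chi$ is regular and semiparametric efficient.*

This gives asymptotically valid confidence intervals for the true $R_0$ and the true reporting fraction. The parametric restriction on one kernel cannot be dropped.

**Theorem 4.** *In the Poisson model, let $\theta\in\Theta$ satisfy (6), $A[\beta]<M$ and $d[\beta]<M$. There is $c>0$ such that, for every neighbourhood $U$ of $\theta$ in $\Theta$,*
$$\liminf_{N\to\infty}\ \inf_{\hat R}\ \sup_{\bar\theta\in U}\ \mathbb P_{\bar\theta}\{|\hat R-R_0(\bar\theta)|>N^{-1/2+c}\}\ge\tfrac12 .$$

The reason is that very late transmission and very late reporting leave almost the same echo in the curve.

Finally, let transmission itself be random. Start with $I_0=1$ and, given the past, let
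$$I_t\sim\operatorname{Bin}\Big(N-\sum_{u<t}I_u,\ 1-e^{-(A*I)_t/N}\Big).$$
Each infection is independently reported $j$ days later with probability $d_j$, where $\sum_jd_j\le1$. Index the counts so that day $0$ is the median reporting day. Call the outbreak *major* if at least $N(1-s_\infty)/2$ people are infected.

**Theorem 5.** *Let $(A,d)$ be the kernels of a point of $\Theta_{\rm sp}$. Let $a\in(1,\lambda)$, $a\ne\sqrt\lambda$, be such that $1/\lambda$ is the only root of $A[\zeta]=1$ in $|\zeta|\le1/a$. If $M$ is large enough and $b>1$ is close enough to $1$, then, conditionally on a major outbreak, the estimator (4) satisfies*
$$\sum_k|\hat A_k-A_k|+\sum_j|\hat d_j-d_j|=O_P(\varepsilon_N),\qquad \varepsilon_N=N^{-1/2}+N^{-1+\log a/\log\lambda}.$$

Such an $a$ exists whenever $\gcd\{k:A_k>0\}=1$. The rate is $N^{-1/2}$ if $a<\sqrt\lambda$. The random time shift used in the proof is known from [17, 18], and the threshold $\sqrt\lambda$ is familiar from branching processes [19].

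## 4 Examples

### 4.1 The daily SEIR model

Take a contact rate $\alpha$ and daily transition probabilities $\nu,\gamma\in(0,1)$. Let
$$i_t=s_{t-1}(1-e^{-\alpha I_{t-1}}),\quad E_t=(1-\nu)E_{t-1}+i_t,\quad I_t=(1-\gamma)I_{t-1}+\nu E_{t-1},$$
and let a fraction $\rho$ of the flow $\nu E_t$ be reported. This is a daily version of the simulator in [1], with under-reporting added. It has the form (1)–(2), with
$$A[\zeta]=\frac{\alpha\nu\zeta^2}{\{1-(1-\nu)\zeta\}\{1-(1-\gamma)\zeta\}},\qquad d_j=\rho\nu(1-\nu)^j,\qquad R_0=\alpha/\gamma.$$

Condition (6) holds for $\beta$ slightly below the first pole of $A[\zeta]$. The second root of $A[\zeta]=1$ has $1/\zeta=2-\nu-\gamma-\lambda$. Theorem 5 therefore gives the rate $N^{-1/2}$ whenever $\lambda-\sqrt\lambda<2-\nu-\gamma$.

One may keep the geometric delay and leave $A$ unrestricted. Theorem 2 then gives root-$N$ estimates of $R_0$, $\rho$ and the mean incubation period $1/\nu$, even if the SEIR form of the generation interval is wrong.

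### 4.2 The role of a positive lag

The proof of Theorem 1 uses the fact that transmission is not instantaneous. Without this the conclusion can fail. In continuous time, for $0<\eta<1$, let
$$z(t)=\frac{\eta}{1+e^{-t}},\qquad A(u)=\eta^{-1}\,\mathbf 1\{0\le u\le-\log(1-\eta)\}.$$
Direct integration gives $A*z=-\log(1-z)$. The logistic solution for a fixed infectious period is classical; see [11, 20].

With reporting fraction $c/\eta$, every $\eta\in[c,1)$ produces the same reported curve $c/(1+e^{-t})$. Yet $R_0=-\log(1-\eta)/\eta$ varies over an unbounded interval.

## 5 Discussions and Concluding Remarks

In the daily Kermack–McKendrick model, one case curve determines the reproduction number, the generation interval, the reporting mechanism and the hidden type structure. An imperfect compartmental simulator can therefore be replaced by a nonparametric model whose parameters keep their epidemiological meaning. In the homogeneous case, the parametric rate survives when one kernel is left unrestricted.

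The results have limits. They assume constant transmission and reporting over the days used. Here $R_0$ refers to the population that is susceptible when the outbreak begins, since prior immunity cannot be separated from under-reporting [7]. The theory is asymptotic, and no numerical study is reported. The constants have not been evaluated, and Section 4.2 suggests that they can be very large when the epidemic grows slowly from day to day.

Four problems remain open: the exact rate when both kernels are unrestricted, rates for several types, efficiency under random transmission, and continuous time with a positive latent period and an unknown delay.

## Appendix

Constants $C,c>0$ may change from line to line. Unless an argument is shown, quantities are evaluated at $\theta$.

### A The curve as an entire function

**Lemma 1.** *Equation (1) has exactly one nonnegative solution. It is $z_t=Z(\lambda^t)$, where $Z$ is entire, $Z(0)=0$, $Z'(0)=v$, and*
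$$Z^p=1-e^{-\Phi^p},\qquad \Phi(w)=\sum_kA_kZ(\lambda^{-k}w). \tag{7}$$
*Each $Z^p$ is strictly increasing on $(0,\infty)$, and each $\Phi^p$ is transcendental. Both $\lambda$ and $Z(w)$ depend continuously on $(A,v)$.*

*If $m=1$ and $1/\lambda<\varrho\le1$, they extend holomorphically to a complex neighbourhood of $(A,v)$ in the norm $\sum_k\varrho^k|A_k|+|v|$. On this neighbourhood $Z(w)$ is bounded for bounded $w$.*

*Proof.* Use the vector norm $|x|=\max_p|x^p|/v^p$. Write $Z=vw+U$ and $\|U\|=\sup_{|w|<R}|U(w)|/|w|^2$, where $R\le1$. Since $A[1/\lambda]v=v$, the right side of (7) sends $vw+U$ to
$$vw+\sum_kA_kU(\lambda^{-k}w)+(1-e^{-\Phi}-\Phi).$$
The middle term has norm at most $\|U\|/\lambda$, because $A[\lambda^{-2}]v\le v/\lambda$. On the ball $\|U\|\le K$, with $KR\le1$, the last term has norm at most $C$ and Lipschitz constant at most $CR$. Taking $K$ large and then $R$ small gives a contraction of this ball.

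These estimates are uniform for nearby parameters. In the complex case, define $\lambda$ by $A[1/\lambda]=1$ through the implicit function theorem; the bound $\sum_k|A_k||\lambda|^{-2k}<1$ persists. The iterates from $U=0$ converge uniformly, so the limit inherits their continuity or holomorphy in the parameters. Equation (7) extends $Z$ from a disc of radius $R$ to one of radius $|\lambda|R$, and repetition gives an entire function.

For real parameters, the iterates are nonnegative and nondecreasing on $[0,R)$, and the extension preserves these properties. Analyticity makes the increase strict. Each $\Phi^p$ is nonconstant and bounded on $(0,\infty)$, so it is not a polynomial.

If $z,\bar z$ are two nonnegative solutions, then $|z-\bar z|\le A*|z-\bar z|$ componentwise. Hence $\sup_{u\le t}\lambda^{-u}|z_u-\bar z_u|$ is nonincreasing in $t$. It tends to zero as $t\to-\infty$, so it vanishes. ∎

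### B Proofs of Theorem 1 and Corollary 1

Let $M(r,f)$ be the maximum modulus and $T(r,f)$ the Nevanlinna characteristic. For entire $f$, $T(r,f)$ is the mean of $\log^+|f|$ on $|w|=r$. We use the following classical facts [13, 21].

- The characteristic is subadditive under sums and products up to $O(1)$, and $T(r,1/f)=T(r,f)+O(1)$.
- The circle mean of $\log^+|f^{(k)}/f|$ is $O(\log r+\log^+T(r,f))$ for $r$ outside a set of finite length.
- (Borel) If entire functions $G_1,\dots,G_n$ have pairwise nonconstant differences, then $e^{G_1},\dots,e^{G_n}$ are linearly independent.

Let $G_1,\dots,G_n$ be transcendental entire functions vanishing at $0$. Put $B(r)=\max_pM(r,G_p)$ and $T(r)=\max_pT(r,e^{G_p})$. Then

$$B(r/\lambda)=o(T(r))\qquad(r\to\infty). \tag{8}$$

Indeed, $\operatorname{Re}G_p$ has mean zero on circles, so the mean of $|\operatorname{Re}G_p|$ is $2T(r,e^{G_p})$. The Schwarz integral formula gives $B(r/\sqrt\lambda)\le CT(r)$. Also, $\log M(r,G_p)$ is convex in $\log r$, and its slope tends to infinity by transcendence. Hence $B(r/\lambda)=o(B(r/\sqrt\lambda))$. In particular, $\log r=o(T(r))$.

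**Lemma 2.** *Suppose also that $G_p(w)\not\equiv G_q(\lambda^jw)$ for $p\ne q$ and $j\in\mathbb Z$. Let each sequence $e^p$ be summable and vanish for sufficiently negative indices. If*
$$\sum_p\sum_je^p_j\{1-\exp G_p(\lambda^{-j}w)\}\equiv0,$$
*then every $e^p$ is zero.*

*Proof.* Suppose not, and discard the indices with $e^p=0$. Rescaling each $G_p$ by a power of $\lambda$, we may assume that $e^p_0\neq0$ and $e^p_j=0$ for $j<0$. With $f_p=\exp G_p$, the identity becomes
$$\sum_{p=1}^ne^p_0f_p=h,$$
where $h$ collects the constants and the terms with $j\ge1$. Thus $T(r,h)\le B(r/\lambda)+C$, which is $o(T(r))$ by (8).

The $G_p$ are distinct and vanish at $0$, so the $f_p$ are linearly independent. Differentiation gives
$$\sum_p\frac{f_p^{(k)}}{f_p}\,e^p_0f_p=h^{(k)},\qquad 0\le k<n.$$
The determinant of $(f_p^{(k)}/f_p)$ is the Wronskian divided by $\prod_pf_p$, so it is not identically zero. The entries of this matrix are entire. Outside a set of finite length, they and the $h^{(k)}$ have characteristic $o(T(r))$. Cramer's rule then gives $T(r,f_p)=o(T(r))$ for every $p$, which is impossible. ∎

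*Proof of Theorem 1.* The cumulative curve is $\sum_{u\le t}\mu_u=F(\lambda^t)$, where
$$F(w)=\sum_p\sum_jd^p_jZ^p(\lambda^{-j}w).$$
This function is entire, with $F(0)=0$ and $F'(0)>0$. Letting $t\to-\infty$ shows that $\lambda=\bar\lambda$. The points $\lambda^t$, $t\le t_0$, accumulate at $0$, so $F=\bar F$.

Group the types of both models into classes, placing two types together if their functions $Z$ differ by a rescaling $w\mapsto\lambda^nw$. Choose a representative $Z_c=1-e^{-\Phi_c}$ for each class $c$, and write $Z^p(w)=Z_c(\lambda^{-n_p}w)$ for $p\in c$. Lemma 2 says that expansions in the functions $Z_c(\lambda^{-j}w)$ are unique. In the sums below, types range over one model at a time.

The coefficient of $Z_c(\lambda^{-j}w)$ in $F$ is $\sum_{p\in c}d^p_{j-n_p}$. It is therefore the same in both models. Since the $d^p$ are nonnegative and nonzero, every class occurs in both.

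For $p\in c$, equation (7) expands $\Phi_c(w)=\Phi^p(\lambda^{n_p}w)$. The coefficient of $Z_{c'}(\lambda^{-j}w)$ is
$$\sum_{q\in c'}A^{pq}_{j+n_p-n_q}.$$
It therefore depends only on $(c,c',j)$, and not on $p$ or on the model.

Summing over $j$ shows that $K_{cc'}=\sum_{q\in c'}A[1]^{pq}$ defines one irreducible matrix $K$ for both models. Extend its positive Perron vector to types by making it constant on classes. The result is a positive eigenvector of $A[1]$ with the same eigenvalue, and likewise of $\bar A[1]$. Both reproduction numbers thus equal the spectral radius of $K$, proving (a).

Under (b), each class contains exactly one type from each model. Choose the representatives from the first model; the equalities of coefficients are then the stated identities. Under (c), $d_0,\bar d_0>0$ forces $n_1=0$. ∎

*Proof of Corollary 1.* By (3) and (4), $|\mu(\hat\theta)-\mu(\theta)|_1\le2|y/N-\mu(\theta)|_1\to0$ in probability. Each $\mu_t$ is continuous by Lemma 1, and so is $R_0$. Compactness and Theorem 1(a) finish the proof. ∎

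### C Proof of Theorem 2

Let $m=1$. The limit $z_\infty>0$ solves $z=1-e^{-R_0z}$, so $s_\infty R_0<1$ by concavity. Equation (1) also gives

$$i_t=s_{t-1}\{1-e^{-(A*i)_t}\}=s_t\{e^{(A*i)_t}-1\}. \tag{9}$$

Let $X_{a,b}$ be the space with norm $\sum_{t<0}a^{-t}|u_t|+\sum_{t\ge0}b^t|u_t|$. For $a,b\ge1$, convolution with a one-sided kernel $f$ has norm at most $\sum_kb^k|f_k|$ on this space.

**Lemma 3.** *Let $\theta\in\Theta$, $1\le a<\lambda$, $1\le b\le\beta$ and $s_\infty A[b]<1$. Then $i$ and $\mu$ extend to bounded holomorphic maps from a complex neighbourhood of $\theta$ in $P_b$ into $X_{a,b}$.*

*Proof.* For fixed $T$, Lemma 1 controls the part with $t\le T$. At $\theta$ itself, (9) gives
$$\sum_{T<t\le n}b^ti_t\le s_TA[b]\sum_{t\le n}b^ti_t.$$
Taking $T$ large shows that $\sum_tb^ti_t<\infty$.

For nearby parameters, put $\alpha=\sum_kb^k|A_k|$ and $f=\sum_{t>T}b^t\sum_{u\le T}|A_{t-u}i_u|$. Keep $s_\infty$ at its value at $\theta$. Choose $\epsilon>0$ and $q<1$, and then $T\ge0$, so that at $\theta$
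$$(s_\infty+2\epsilon)e^{2\alpha\epsilon}\alpha<q,\qquad |s_T|<s_\infty+\epsilon,\qquad f<(1-q)\alpha\epsilon .$$
These inequalities persist on a complex neighbourhood.

Let $m_n=\sum_{T<t\le n}b^t|i_t|$. If $m_{n-1}\le\epsilon$, then $\sum_{T<t\le n}b^t|(A*i)_t|\le(2-q)\alpha\epsilon$. By (9) and $|1-e^{-x}|\le|x|e^{|x|}$, it follows that $m_n\le q(2-q)\epsilon\le\epsilon$. So $i$ is bounded in $X_{a,b}$. A bounded map into a weighted $\ell^1$ space with holomorphic coordinates is holomorphic. Finally, $\mu=d*i$. ∎

Dots denote derivatives in a direction $h=(\dot A,\dot d,\dot v)$.

**Lemma 4.** *If $d_0>0$, $h\in P_1$ and $\dot\mu_t=0$ for all $t\le t_0$, then $h=0$.*

*Proof.* Differentiating the cumulative curve gives
$$\dot F(\lambda^t)+t(\dot\lambda/\lambda)\lambda^tF'(\lambda^t)=0,\qquad t\le t_0.$$
The first term is $O(\lambda^t)$ and $F'(0)>0$. Hence $\dot\lambda=0$, and then $\dot F\equiv0$. Consequently
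$$\dot Z=e^{-\Phi}\dot\Phi,\qquad \dot\Phi(w)=\sum_k(\dot A_kZ+A_k\dot Z)(\lambda^{-k}w),\qquad \sum_j(\dot d_jZ+d_j\dot Z)(\lambda^{-j}w)=0.$$

Put $B(r)=M(r,\Phi)$ and $U(r)=1+M(r,\dot\Phi)$. The first two identities give $U(r)\le Ce^{B(r/\lambda)}U(r/\lambda)$. By Schwarz's lemma, $B(r/\lambda)\le B(r)/\lambda$. Iterating yields $\log U(r)=O(B(r/\lambda))$.

Isolating $j=0$ in the third identity gives
$$e^{-\Phi}(d_0\dot\Phi-\dot d_0)=h_1,\qquad T(r,h_1)=O(B(r/\lambda)).$$
If $d_0\dot\Phi-\dot d_0\not\equiv0$, division gives $T(r,e^{-\Phi})=O(B(r/\lambda))$, contradicting (8). So $\dot\Phi$ is constant, and it vanishes because $\dot\Phi(0)=0$. Thus $\dot Z=0$ and $\dot v=0$. Lemma 2, applied to the last two identities, gives $\dot A=0$ and $\dot d=0$. ∎

**Lemma 5.** *Let $\theta\in\Theta_{\rm sp}$. There are $b_1>1$ arbitrarily close to $1$ for which $L_\theta$ is bounded below from the coordinate increments, normed as in $P_{b_1}$, into $X=X_{b_1,b_1}$. For such $b_1$ and all $\theta',\theta''\in\Theta_{\rm sp}$ near $\theta$,*
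$$\|\theta'-\theta''\|_{b_1}\le C\|\mu(\theta')-\mu(\theta'')\|_X .$$

*Proof.* The functions $i[\zeta]$ and $d[\zeta]$ are holomorphic near the unit circle and not identically zero. Choose $b_1$ so that Lemma 3 applies and neither function vanishes on $|\zeta|=b_1^{\pm1}$. By Wiener's lemma, convolution with $i$ or $d$ is invertible on $\ell^1(\mathbb Z,b_1^{\pm t})$, and hence bounded below on $X$.

Suppose that $h_n$ has norm one and that $L_\theta h_n=\dot d_n*i+d*\dot i_n\to0$. Along a subsequence, the finite-dimensional coordinates converge.

If $A$ is parametric, then $\dot i_n$ converges. So $\dot d_n*i$ converges, and hence $\dot d_n$ does.

If $d$ is parametric, then $d*\dot i_n$ converges, and hence $\dot i_n$ does. Differentiating $-\log s=A*z$ and taking differences in $t$ gives
$$(\dot A*i)_t=\frac{\dot i_t}{s_t}+\frac{\dot z_{t-1}\,i_t}{s_ts_{t-1}}-(A*\dot i)_t .$$
The right side is a bounded linear function of $\dot i\in X$. So $\dot A_n*i$ converges, and hence $\dot A_n$ does.

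In either case the limit $h$ has norm one and $L_\theta h=0$. This contradicts Lemma 4 and the injectivity of the derivative of $g$. The last assertion follows because the derivative of $\mu$ is continuous. ∎

*Proof of Theorem 2.* If the inequality in (a) fails, there are pairs $\theta_n\ne\bar\theta_n$ with
$$\|\theta_n-\bar\theta_n\|_1>n\,|\mu(\theta_n)-\mu(\bar\theta_n)|_b.$$
Along a subsequence both converge. Their limits have the same curve, so they coincide by Theorem 1(c). This contradicts Lemma 5 with $b_1<b$, since $\|u\|_X\le C|u|_b$ by the Cauchy–Schwarz inequality.

By Lemma 3 and compactness, $\sup_\Theta\sum_tb^{2|t|}\mu_t<\infty$ for $b$ close to $1$. The risk bound follows from (3) and $|\mu(\hat\theta)-\mu|_b\le2|y/N-\mu|_b$.

For (b), repeat the contradiction argument with the windows $[t_0-n,t_0]$. At the common limit, the derivative is injective on the days $t\le t_0$ by Lemma 4. Its domain is finite dimensional, so it is already injective on a finite window. This supplies the required local inequality. ∎

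### D Proof of Theorem 3

Under (6), there is $\tau\in(1,\beta)$ with $s_\infty A[\tau]=1$. Put $\omega_t=\lambda^{-t}$ for $t<0$ and $\omega_t=\tau^t$ for $t\ge0$. For $\kappa<1$, let $X_\kappa=X_{\lambda^\kappa,\tau^\kappa}$. Lemma 3 applies to this space.

**Lemma 6.** *(a) For $1/2<\kappa<1$ and $T\ge0$,*
$$\sum_{|t|\ge T}u_t^2/\mu_t\le Ce^{-cT}\|u\|_{X_\kappa}^2.$$

*(b) If $\|\theta_N-\theta\|_\tau=O(N^{-c})$ for some $c>0$, then for every $D$, $\mu_t(\theta_N)/\mu_t\to1$ uniformly on $|t|\le D\log N$.*

*Proof.* We first show that $\mu_t\ge c\,\omega_t^{-\kappa'}$ for each $\kappa'>1$. We have $\mu_t\ge d_0i_t$, and $i_t\asymp\lambda^t$ for $t\le0$. Choose $K$ with $s_\infty\sum_{k\le K}A_k\tau^{\kappa'k}\ge1$. By (9), $i_t\ge s_\infty(A*i)_t$. Induction from the days $-K,\dots,-1$ gives $i_t\ge c\tau^{-\kappa't}$ for $t\ge0$.

Part (a) follows by taking $\kappa'<2\kappa$. For (b), Lemma 3 gives
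$$|\mu_t(\theta_N)/\mu_t-1|\le CN^{-c}\omega_t^{\kappa'-\kappa}.$$
Take $\kappa$ and $\kappa'$ close enough to $1$. ∎

*Proof of Theorem 3.* Write $\|\psi\|_\mu^2=\sum_t\mu_t\psi_t^2$, $L=L_\theta$ and $r=r_\theta$. Choose $\kappa>1/2$ with $\tau^{2\kappa}<\beta$. Then $H$ embeds in $P_{\tau^\kappa}$. By Lemmas 3 and 6(a), $\mu$ is $C^2$ from a neighbourhood of $\theta$ in $H$ into $X_\kappa$, and hence into $\ell^2(1/\mu)$.

*The efficient gradient.* For $b_1$ close to $1$, Lemma 5 and the Cauchy–Schwarz inequality give
$$|\langle r,h\rangle_H|\le C\|Lh\|_{X_{b_1,b_1}}\le C\|Lh/\mu\|_\mu .$$
By the Riesz theorem, $L^*\psi=r$ has a solution $\psi^*$ in the closure of $\{Lh/\mu:h\in H\}$. It is the solution of smallest norm, so $\|\psi^*\|_\mu^2=\sigma^2$.

*The initial estimator.* Theorem 2 and Lemma 5 give $\|\hat\theta-\theta\|_{b_1}=O_P(N^{-1/2})$. Let $\Delta$ be the error in the unrestricted kernel. Since $\beta^k|\Delta_k|\le M$, for every $K$
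$$\sum_k\beta^k\Delta_k^2\le\beta^K\Big(\sum_k|\Delta_k|\Big)^2+Mb_1^{-K}\sum_kb_1^k|\Delta_k| .$$
Hence $\|\hat\theta-\theta\|_H=o_P(N^{-1/4})$. Hölder's inequality between the weights $1$ and $\beta^k$ also gives $\|\hat\theta-\theta\|_\tau=O_P(N^{-c})$. By Lemma 6(b), $\mu_t(\hat\theta)/\mu_t\to1$ in probability, uniformly on the window.

*The estimated gradient.* Let $\psi^\circ$ be $\psi^*$ restricted to the window. By smoothness and Lemma 6(a), for large $D$,
$$\|L_{\hat\theta}^*\psi^\circ-r_{\hat\theta}\|_H\le C\|\hat\theta-\theta\|_H+CN^{-cD}=o_P(N^{-1/4}).$$
Using $\psi^\circ$ as a competitor in (5) yields
$$\|\hat\psi\|_\mu^2\le\sigma^2+o_P(1),\qquad \|L_{\hat\theta}^*\hat\psi-r_{\hat\theta}\|_H=O_P(N^{-1/4}).$$
It follows that $L^*\hat\psi\to r$. Because $\psi^*$ lies in the closure of $\{Lh/\mu\}$, we get $\langle\hat\psi,\psi^*\rangle_\mu\to\sigma^2$. Therefore $\|\hat\psi-\psi^*\|_\mu\to0$ in probability, which also proves consistency of the variance estimate.

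*The expansion.* Taylor's formula at $\hat\theta$ gives
$$\chi(\hat\theta)-\chi(\theta)+\sum_t\hat\psi_t\{\mu_t-\mu_t(\hat\theta)\}
=\langle r_{\hat\theta}-L^*_{\hat\theta}\hat\psi,\ \hat\theta-\theta\rangle_H+O_P(\|\hat\theta-\theta\|_H^2),$$
and the right side is $o_P(N^{-1/2})$.

The halves $y',y''$ are independent. Conditionally on $y'$, the sum $\sum_t(\hat\psi_t-\psi_t^*)(2y_t''/N-\mu_t)$ has mean zero and variance $2\|\hat\psi-\psi^*\|_\mu^2/N$. Averaging over the two halves gives
$$\hat\chi-\chi(\theta)=\sum_t\psi_t^*(y_t/N-\mu_t)+o_P(N^{-1/2}).$$
The central limit theorem for compound Poisson sums gives the stated limit.

*Efficiency.* Under the additional assumptions, every finitely supported $h$ defines a submodel $\theta+\epsilon h$ for small $|\epsilon|$. Differentiability of $\mu$ in $\ell^2(1/\mu)$ makes this submodel differentiable in quadratic mean, with score represented by $Lh/\mu$. Such $h$ are dense in $H$, so $\psi^*$ lies in the closure of these scores and is the efficient influence function.

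The experiment is equivalent to observing $N$ independent Poisson sequences with mean $\mu$. An estimator that is asymptotically linear in the efficient influence function is regular and attains the bound of the convolution theorem [22, Section 25.3]. ∎

### E Proof of Theorem 4

Let $S^k$ shift a sequence $k\ge1$ days later, and let $\delta_0$ be the unit mass at zero. Define the nonnegative directions
$$h^+=(S^k\delta_0/s_\infty,\ 0,\ 0),\qquad h^-=(S^kA,\ S^kd,\ 0).$$
They satisfy $\|h^\pm\|_\beta\le C\beta^k$. Fix $\kappa\in(1/2,1)$. We claim that $h=h^+-h^-$ satisfies

$$\|L_\theta h\|_{X_\kappa}\le Ce^{-c_1k}\qquad\text{for some }c_1>0. \tag{10}$$

Put $u=\dot z-S^kz$ and $x_t=u_t-u_{t-1}$, so that $L_\theta h=d*x$. The identity $\dot z=s(A*\dot z+\dot A*z)$ becomes
$$u=s(A*u)+(s/s_\infty-1)S^kz.$$
Taking differences,
$$x_t=s_t(A*x)_t-i_t(A*u)_{t-1}+f_t,\qquad f_t=(s_t/s_\infty-1)i_{t-k}-i_tz_{t-1-k}/s_\infty .$$

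Let $b=\tau^\kappa$. Choose $T\ge0$ with $s_TA[b]+R_0\sum_{t>T}b^ti_t<1$. Since $|u_t|\le\|x\|_{X_\kappa}$, summing over $t>T$ gives
$$\|x\|_{X_\kappa}\le C\|x\mathbf 1_{t\le T}\|_{X_\kappa}+C\sum_{t>T}b^t|f_t| .$$

The first term is $O(\varrho^k)$ by Lemma 1 with $1/\lambda<\varrho<1$, because $\sum_j\varrho^j|\dot A_j|\le C\varrho^k$ and $z_{t-k}\le C\lambda^{t-k}$. For the second term, Lemma 3 with a slightly larger weight shows that $b^ti_t$ and $b^t(s_t-s_\infty)$ decay exponentially. Also $i_{t-k}\le z_{t-k}\le\min(1,C\lambda^{t-k})$. This proves (10).

Now take
$$k=\lfloor\eta\log N\rfloor,\qquad \epsilon=N^{-1/2}e^{c_1k/2},\qquad \theta^\pm=\theta+\epsilon h^\pm,$$
with $\eta>0$ small. Then $\|\theta^\pm-\theta\|_\beta=O(N^{-1/4})$, so $\theta^\pm\in U$ for large $N$. By Lemma 3 and (10),
$$\|\mu(\theta^+)-\mu(\theta^-)\|_{X_\kappa}\le C\epsilon e^{-c_1k}+C\epsilon^2\beta^{2k}=o(N^{-1/2}).$$

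On $|t|\le D\log N$, apply both parts of Lemma 6. Outside this window, use $(\sqrt x-\sqrt{x'})^2\le|x-x'|$ and take $D$ large. Together these give
$$N\sum_t\big\{\mu_t(\theta^+)^{1/2}-\mu_t(\theta^-)^{1/2}\big\}^2\to0 .$$
So the total variation distance between the two Poisson laws tends to zero. However,
$$R_0(\theta^+)-R_0(\theta^-)=\epsilon(1/s_\infty-R_0)\asymp N^{-1/2+c_1\eta/2}.$$
Le Cam's two-point argument proves the theorem for any $c<c_1\eta/2$. ∎

### F Proof of Theorem 5

We show that the counts lie within $O_P(\varepsilon_N)$ of a curve $\mu(A,d,v)$ with random $v$.

Fix a small $\delta>0$. Let $n$ be the largest integer with $\lambda^n\le\delta N$, and put $x_t=I_{n+t}/N$. Define
$$\mathcal F(x)_t=\Big(1-\sum_{u<t}x_u\Big)\{1-e^{-(A*x)_t}\},\qquad Q(x)=\mathcal F(x)-A*x .$$
By (9), $i=\mathcal F(i)$. Similarly $x=\mathcal F(x)+e$, where $e_t=0$ for $t<-n$ and $e_{-n}=1/N$. The later $e_t$ are martingale differences with conditional variance at most $\mathcal F(x)_t/N$.

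Since $\mathcal F(x)\le A*x$, we have $\mathbb Ex_t\le\delta\lambda^t$ and $\mathbb E|e_t|\le(\lambda^t/N)^{1/2}$. With $\|x\|_-=\sum_{t\le0}a^{-t}|x_t|$, it follows that
$$\mathbb E\|x\|_-\le C\delta,\qquad \mathbb E\|e\|_-\le C\varepsilon_N .$$

*Days $t\le0$.* Define $u$ by $u[\zeta]=1/(1-A[\zeta])$, with $u_k=0$ for $k<0$. The root condition and Cauchy's estimate give $u_k=c_0\lambda^k+O(a_1^k)$ for $k\ge0$, with $c_0>0$ and $a_1<a$. Hence the operator
$$(\mathcal Gf)_t=\sum_{j\le0}(u_{t-j}-c_0\lambda^{t-j})f_j$$
is bounded for $\|\cdot\|_-$. Since $x=u*(Q(x)+e)$, for $t\le0$ we have
$$x_t=V\lambda^t+\mathcal G(Q(x)+e)_t,\qquad V=c_0\sum_{j\le0}\lambda^{-j}\{Q(x)_j+e_j\}.$$

The deterministic solution satisfies $i_t=v(1-1/\lambda)\lambda^t+(u*Q(i))_t$. Indeed, the difference of the two sides solves $f=A*f$ and is $o(\lambda^t)$, so it vanishes by the uniqueness argument of Lemma 1. Therefore
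$$i_t=V(v)\lambda^t+(\mathcal GQ(i))_t,\qquad V(v)=v(1-1/\lambda)+O(v^2),$$
with $V(v)$ continuous.

For nonnegative sequences,
$$\|Q(x)-Q(i)\|_-\le C(\|x\|_-+\|i\|_-)\|x-i\|_-.$$
If $V>0$ and $\|x\|_-$ are small, we may choose $v\asymp V$ with $V(v)=V$. Subtracting the two representations then gives

$$\|x-i\|_-\le C\|e\|_- . \tag{11}$$

*The size of $V$.* We have $|Q(x)_j|\le Ca^j\|x\|_-(A*x)_j$ for $j\le0$. Thus the contribution of $Q$ to $V$ is $O_P(\delta^2)$, uniformly in $N$ and $\delta$. The contribution of $e$ is $c_0(\lambda^n/N)W_N$, where
$$W_N=\sum_{t=0}^n\lambda^{-t}Ne_{t-n}.$$

Consider the branching process in which each individual has $\operatorname{Poi}(A_k)$ children at age $k$. Couple it to the epidemic by directing each birth at a uniformly chosen member of the population, as in [17]. With probability tending to one, the two processes agree up to any fixed day, and forever if the branching process dies out.

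The terms of $W_N$ after day $k$ have total variance $O(\lambda^{-k})$, uniformly in $N$. So $W_N\to W$ in probability, where $c_0W$ is the $L^2$ limit of $\lambda^{-t}$ times the number of births on day $t$. The probability $\mathbb P(W=0)$ is a fixed point of the offspring generating function, and it is less than one because $\mathbb EW=1$. Hence $W>0$ almost surely on survival.

Given $\epsilon>0$, we can therefore fix $\delta$ so that the following holds for large $N$, outside an event of probability $\epsilon$. On extinction, the outbreak is not major. On survival, (11) holds with $v$ in a fixed compact subset of $(0,\infty)$. We work on this last event.

*Days $t>0$.* Choose $s^*>s_\infty$ and $b\in(1,a)$ with $b^3<\beta$, $b^2<\lambda$ and $s^*A[b^3]<1$. By Lemma 3, there is $T$ such that, uniformly over the range of $v$,
$$s_T<s^*,\qquad s^*A[b]+\sum_{t>T}b^t(A*i)_t<1 .$$
Iterating the recursion finitely many times extends the bound $O_P(\varepsilon_N)$ to all days $t\le T$. In particular, the event $G=\{1-\sum_{u\le T}x_u\le s^*\}$ holds with probability tending to one on the event under consideration.

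The event $G$ is determined by day $T$. For $t>T$ we thus have $\mathbb E[x_t\mathbf 1_G]\le s^*(A*\mathbb E[x\mathbf 1_G])_t$. This implies
$$\sum_tb^{3t}\,\mathbb E[x_t\mathbf 1_G]\le C,\qquad\text{and hence}\qquad \sum_{t>T}b^t\,\mathbb E[|e_t|\mathbf 1_G]\le CN^{-1/2}.$$
On $G$, for $t>T$,
$$|x_t-i_t|\le s^*(A*|x-i|)_t+(A*i)_t\sum_u|x_u-i_u|+|e_t| .$$
Multiply by $b^t$ and sum. The choice of $T$ gives $\|x-i\|_{X_{b,b}}=O_P(\varepsilon_N)$. In particular, the outbreak is major with probability tending to one on survival, so the conditioning event has probability bounded away from zero.

*The reports.* Given the infections, each count is a sum of independent Bernoulli variables, with mean $(d*I)_t$ and variance at most this mean. The preceding moment bounds give
$$\sum_tb^{|t|}\,\mathbb E\big[\,|y_{n+t}/N-(d*x)_t|\,\mathbf 1_G\big]\le CN^{-1/2}.$$
Thus $|y_{n+\cdot}/N-\mu(A,d,v)|_b=O_P(\varepsilon_N)$.

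Recentring at the median day is a bounded shift, which multiplies $v$ by a power of $\lambda$. Let $F$ be the cumulative function for $v=1$. The new value of $v$ satisfies
$$F(v/\lambda)-o_P(1)\le F(\infty)/2\le F(v)+o_P(1).$$
It therefore lies in a compact interval depending only on $(A,d)$, and this interval is contained in $[1/M,M]$ for large $M$. So $(A,d,v)\in\Theta_{\rm sp}$, and (4) together with the inequality in Theorem 2(a) gives the result. ∎

## References

1. Sung CL, Hung Y. Efficient calibration for imperfect epidemic models with applications to the analysis of COVID-19. arXiv:2009.12523.
2. Tuo R, Wu CFJ. Efficient calibration for imperfect computer models. Annals of Statistics 2015;43:2331–2352.
3. Wallinga J, Lipsitch M. How generation intervals shape the relationship between growth rates and reproductive numbers. Proceedings of the Royal Society B 2007;274:599–604.
4. Bong H, Ventura V, Wasserman L. Frequentist inference for semi-mechanistic epidemic models with interventions. arXiv:2309.10792.
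5. Goldwasser J, Tibshirani RJ, Bilinski A. Fast, frequentist estimation of epidemic reproduction numbers. arXiv:2607.05887.
6. Magal P, Webb G. The parameter identification problem for SIR epidemic models: identifying unreported cases. Journal of Mathematical Biology 2018;77:1629–1648.
7. Bergström F, Favero M, Britton T. Identifiability in epidemic models with prior immunity and under-reporting. arXiv:2506.07825.
8. Whitehouse M, Whiteley N, Rimella L. Consistent and fast inference in compartmental models of epidemics using Poisson approximate likelihoods. arXiv:2205.13602.
9. White LF, Pagano M. A likelihood-based method for real-time estimation of the serial interval and reproductive number of an epidemic. Statistics in Medicine 2008;27:2999–3016.
10. Demongeot J, Griette Q, Maday Y, Magal P. A Kermack–McKendrick model with age of infection starting from a single or multiple cohorts of infected patients. arXiv:2205.15634.
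11. Lauwerier HA. Mathematical Models of Epidemics. Mathematical Centre Tracts 138, Amsterdam; 1981.
12. Poincaré H. Sur une classe nouvelle de transcendantes uniformes. Journal de Mathématiques Pures et Appliquées 1890;6:313–365.
13. Borel É. Sur les zéros des fonctions entières. Acta Mathematica 1897;20:357–396.
14. Diekmann O, Othmer HG, Planqué R, Bootsma MCJ. The discrete-time Kermack–McKendrick model: a versatile and computationally attractive framework for modeling epidemics. Proceedings of the National Academy of Sciences 2021;118:e2106332118.
15. Schick A. On asymptotically efficient estimation in semiparametric models. Annals of Statistics 1986;14:1139–1151.
16. Chernozhukov V, Newey WK, Singh R. Automatic debiased machine learning of causal and structural effects. Econometrica 2022;90:967–1027.
17. Ball F, Donnelly P. Strong approximations for epidemic models. Stochastic Processes and their Applications 1995;55:1–21.
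18. Barbour AD, Reinert G. Approximating the epidemic curve. Electronic Journal of Probability 2013;18(54):1–30.
19. Janson S. Asymptotics of fluctuations in Crump–Mode–Jagers processes: the lattice case. Advances in Applied Probability 2018;50(A):141–171.
20. Wilson EB, Burke MH. The epidemic curve. Proceedings of the National Academy of Sciences 1942;28:361–367.
21. Hayman WK. Meromorphic Functions. Clarendon Press, Oxford; 1964.
22. van der Vaart AW. Asymptotic Statistics. Cambridge University Press; 1998.
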